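\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{^{\mathsf T}}
\DeclareMathOperator{\supp}{supp}

\title{Cost Preserving Rounding for Degree-Constrained Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A flow is $d$-furcated if every vertex forwards it along at most $d$ arcs. Donovan, Shepherd, Vetta and Wilfong [STOC'07] showed that for $d\ge2$ every single-sink flow can be made $d$-furcated while its vertex congestion grows by only a constant factor. Their rounding ignores arc costs. We prove the cost version of their theorem for every $d\ge 2$: a deterministic polynomial time algorithm finds a $d$-furcated flow whose congestion is larger by a constant factor and whose cost is at most that of the given flow.

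The main case is $d=2$, the least degree for which constant congestion is possible even without costs. For $d\ge3$ we obtain the factor $d/(d-2)$, close to the optimal factor $d/(d-1)$ for the problem without costs. The results extend to demands that must each follow a single path.
\end{abstract}

\section{Introduction}

Minimum cost flows are easy to compute, but they often cannot be deployed as they are. A router, for example, keeps only a few next hops for each destination, whereas an optimal flow may split over many arcs at one vertex. One then has to round the flow to one of small out-degree without overloading any vertex.

In the standard model, we are given a digraph $G=(V,A)$, a set $T\subseteq V$ of sinks without outgoing arcs, and supplies $b\in\R_{\ge0}^V$. Any sink may absorb any supply, so the sinks can be viewed as the neighbors of a single destination. The \emph{load} of a vertex $v$ under $f\in\R_{\ge0}^A$ is
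\[
\ell_f(v)=b_v+f(\delta^-(v)).
\]
We call $f$ a \emph{flow} if $f(\delta^+(v))=\ell_f(v)$ for all $v\notin T$. Its \emph{congestion} is $\max_{v\in V}\ell_f(v)$. It is \emph{$d$-furcated} if it is positive on at most $d$ outgoing arcs of each vertex. For $d=1$ and $d=2$, such flows are called \emph{confluent} and \emph{bifurcated}.

Making a flow confluent can increase its congestion by a logarithmic factor~\cite{CKLRSV}. Donovan, Shepherd, Vetta and Wilfong proved that one additional arc removes this loss.

\begin{proposition}[\cite{DSVW}]\label{prop:dsvw}
Let $d\ge2$ and let $x$ be a flow of congestion at most $1$. In polynomial time one can compute a flow $f$ with the following properties.
\begin{description}
\item[Congestion.] $\ell_f(v)\le d/(d-1)$ for all $v\in V$.
\item[Degree.] $f$ is $d$-furcated.
\end{description}
The bound $d/(d-1)$ is best possible.
\end{proposition}

Their algorithm augments along certain cycles in a prescribed direction and then discards arcs. Neither step takes costs into account, and changing the flow at one vertex changes the loads everywhere downstream. Choosing the arcs independently at random does preserve the expected cost, but then the congestion grows with the size of the network. This leaves the following problem.
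\begin{center}
\emph{Can a flow be made bifurcated with constant congestion and at no additional cost?}
\end{center}
It is the counterpart, for degree constraints, of Goemans' question on unsplittable flows. Shepherd's survey~\cite{Shepherd} describes this family of problems. To our knowledge, no constant bound with costs was known for any fixed $d$.

\paragraph*{Our contributions}
We answer the question affirmatively.

\begin{theorem}\label{thm:two}
Let $x$ be a flow of congestion at most $1$ and let $c\in\R^A$. Assume that $c\ge0$ or that $G$ is acyclic. In deterministic polynomial time one can compute a flow $f$ with $\supp(f)\subseteq\supp(x)$ and the following properties.
\begin{description}
\item[Cost Preservation.] $c\T f\le c\T x$.
\item[Congestion.] $\ell_f(v)\le361$ for all $v\in V$.
\item[Degree.] $f$ is bifurcated.
\end{description}
\end{theorem}

We have not optimized the constant. With a third arc, a much shorter argument gives a much better one.

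\begin{theorem}\label{thm:d}
For every $d\ge3$, Theorem~\ref{thm:two} holds with a $d$-furcated flow of congestion at most $d/(d-2)$.
\end{theorem}

Together with the lower bound in Proposition~\ref{prop:dsvw}, this shows that the best cost preserving factor is $1+\Theta(1/d)$ for all $d\ge2$. The confluent case $d=1$ is not resolved here.

Parts of our proof resemble an idea that Rohwedder, Rouhani and Wennmann~\cite{RRW} used to preserve costs in bipartite assignments. They generate rounding outcomes in complementary pairs, so that the average of a pair is known and one of its members must be cheap. Complementary pairs appear three times in our proof. First, the rounding error and its negative reduce cost preservation to a lower bound on certain loads. Second, we build two disjoint ways of meeting each lower bound, so that every vertex is obstructed by at most one of them. Third, the two alternating classes of a system of paths and cycles decide where surplus flow is sent. We do not need the merging tree of~\cite{RRW}.

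\paragraph*{Other related work for cost preserving rounding}
Linhares and Swamy~\cite{LS} obtain cost guarantees by first optimizing under relaxed constraints and then rounding within a face. Swamy, Traub, Vargas Koch and Zenklusen~\cite{STVZ} gave an elementary proof of this reduction, and Lemma~\ref{lem:mirror} below is a version of their argument. Blauth and Zenklusen~\cite{BZ} showed that, for multiplicative violations, it suffices to retain a constant fraction of a given prize. These reductions specify what a rounding has to achieve. Our work lies in constructing such a rounding. Rounding along a rooted forest goes back to Lenstra, Shmoys and Tardos~\cite{LST}, and alternating paths and cycles are the basic tool of dependent rounding~\cite{GKPS}.

\paragraph*{Other related work for single-sink flows}
Confluent flows were studied by Chen, Rajaraman and Sundaram~\cite{CRS} and by Chen et al.~\cite{CKLRSV}. The idea of damping surplus flow by dividing it among successors that receive surplus from nowhere else is due to~\cite{DSVW}.

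For unsplittable flows, Dinitz, Garg and Goemans~\cite{DGG} achieve an additive violation of one maximum demand. Goemans conjectured that this is possible at no additional cost, which Rybin recently disproved (see~\cite{GXLL}). The two-sided conjecture of Morell and Skutella is false as well~\cite{BLRT}. Skutella~\cite{Skutella} does preserve costs if loads may also double. None of these results on unsplittable flows bounds the out-degrees.

\paragraph*{Notation}
For a vector $z$ and a set $S$ we write $z(S)=\sum_{e\in S}z_e$. The arcs entering and leaving $v$ are $\delta^-(v)$ and $\delta^+(v)$. In an undirected graph, $\delta(v)$ is the set of edges at $v$. We speak of \emph{vertices} and \emph{arcs} in $G$, and of \emph{nodes} and \emph{edges} in the auxiliary forest defined below. Running times refer to rational input.

\section{Budgeted Bifurcated Rounding}\label{sec:two}

This section proves Theorem~\ref{thm:two}. We state the lemmas as they are needed and prove them in Section~\ref{sec:proofs}.

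The plan is as follows. We compute a cheapest flow $y$ under enlarged capacities. Any flow within its support that keeps the saturated vertices moderately loaded turns out to be cheap. We therefore build one flow $g$ that loads these vertices, and a second flow $h$ that carries the remaining supplies. The difficulty is that $g$ and $h$ together may use only two arcs at each vertex.

If $c\ge0$, cancelling cycles in $x$ increases neither the cost nor any load. After this we delete all arcs outside $\supp(x)$, so we may assume that $G$ is acyclic. Fix $\alpha\in(0,1]$ and multiply $b$ and $x$ by $\alpha$. Then $x$ has congestion at most $\alpha$. Let $y$ be an optimal extreme point of
\[
\min\{c\T y : y \text{ is a flow of congestion at most } 1\}.
\]
A vertex $v$ is \emph{tight} if $\ell_y(v)=1$.

\begin{lemma}\label{lem:mirror}
If $f$ is a flow with $\supp(f)\subseteq\supp(y)$ and $\ell_f(v)\ge\alpha$ for every tight vertex $v$, then $c\T f\le c\T x$.
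\end{lemma}

Next we encode $y$ as a fractional matching in a bipartite graph $H$. It has an \emph{in-node} $v^-$ for each $v\in V$ and an \emph{out-node} $v^+$ for each $v\notin T$. Each arc $a=(u,v)$ with $y_a>0$ gives an edge $u^+v^-$ of weight $w_a=y_a$, and we identify this edge with the arc. Each non-tight $v\notin T$ gives an \emph{idle edge} $v^+v^-$ of weight $1-\ell_y(v)$. Put $s_v=b_v$ for $v\notin T$, and $s_v=b_v+1-\ell_y(v)$ for $v\in T$. Then
\begin{equation}\label{eq:deg}
w(\delta(u^+))=1,\qquad w(\delta(v^-))=1-s_v.
\end{equation}

\begin{lemma}\label{lem:forest}
$H$ is a forest. If every component that has an edge is rooted at an out-node, then every out-node has a child.
\end{lemma}

Fix such roots. An arc $(u,v)$ in $\supp(y)$ is \emph{rising} if $v^-$ is the parent of $u^+$, and \emph{falling} if $v^-$ is a child of $u^+$. Each vertex has at most one incoming falling arc and at most one outgoing rising arc. A vertex $v\notin T$ is \emph{sheltered} if $v^-$ is a child of $v^+$. We will often use two immediate facts.
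\begin{itemize}
\item A sheltered vertex has no incoming falling arc.
\item If $v\notin T$ is not sheltered, then $v^+$ has at least one child edge, and all its child edges are falling arcs.
\end{itemize}

For the rest of this section, let $\alpha=1/6$. We mark, from the leaves upwards, the nodes that have little supply below them. An in-node $v^-$ is \emph{poor} if all its children are poor and
\[
q(v^-):=s_v+\sum_{u^+\text{ child of }v^-}q(u^+)<\tfrac12.
\]
An out-node $u^+$ is \emph{poor} if it has a poor child, and $q(u^+)$ is the $q$-value of such a child. All other nodes are \emph{rich}.

\begin{lemma}\label{lem:poor}
The edge from a poor in-node to its parent has weight greater than $1/2$. Hence a poor out-node has exactly one poor child.
\end{lemma}

The \emph{leak} $r(u)$ of a poor out-node $u^+$ is the total weight of its edges to rich children, so $r(u)<1/2$. We set $r(u)=0$ for rich out-nodes. The \emph{mass} of a set of nodes is the sum of $s_v$ over its in-nodes $v^-$.

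The flow $g$ will mostly follow a matching of $H$. An in-node that is not matched has to collect its load from supplies below it. Let $o$ be an in-node all of whose children are poor. The \emph{basin} of $o$ is the smallest subtree that contains $o$, all children of each of its in-nodes, and the poor child of each of its out-nodes. A \emph{feeder} for $o$ is a subtree of the basin such that
\begin{itemize}
\item its top node is an in-node,
\item it contains the poor child of each of its out-nodes, and
\item its mass is at least $\alpha$.
\end{itemize}

\begin{lemma}\label{lem:feeders}
One can compute a matching $M_0$ of $H$ that covers all out-nodes and matches each poor out-node to its poor child, with the following properties. Call an in-node a \emph{hole} if it is neither covered nor isolated.
\begin{enumerate}
\item All children of a hole are poor, and the basins of different holes are disjoint.
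\item Every hole $o$ has two feeders $F_o^1,F_o^2$, computable in polynomial time, that share no out-node and whose out-nodes have total leak at most $2/3$.
\end{enumerate}
\end{lemma}

We will choose one of the two feeders for each hole. The out-nodes of the chosen feeders, and their vertices, are called \emph{reserved}. At a reserved vertex, $g$ may occupy both available arcs. The flow $h$ then cannot use the arcs to rich children and has to push the leak onto the poor child. We must keep this from happening too often in a row.

A vertex $u\notin T$ is \emph{passing} if it is not sheltered and $u^+$ either has only one child or is reserved. Let $\sigma(u)$ be the vertex of that only child, respectively of the poor child. A \emph{run} is a sequence $u_1,\dots,u_k$ of passing vertices with $\sigma(u_i)=u_{i+1}$ for $i<k$.

\begin{lemma}\label{lem:choice}
One can choose one of $F_o^1,F_o^2$ for every hole $o$ so that every run has total leak at most $4$.
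\end{lemma}

Fix this choice. The next two lemmas provide the two flows.

\begin{lemma}\label{lem:g}
One can compute a matching $M$ of $H$ that covers all out-nodes, weights $z\ge0$ on the edges of $H$, and numbers $t_v\ge0$ with $\alpha t_v\le s_v$, such that
\[
z(\delta(u^+))=1\quad\text{for all }u\notin T,\qquad z(\delta(v^-))=1-t_v\quad\text{for all }v\in V.
\]
At an unreserved out-node, $z$ is supported on the $M$-edge. A reserved out-node is matched by $M$ to its poor child, and there $z$ is supported on the $M$-edge and the parent edge.
\end{lemma}

\begin{lemma}\label{lem:h}
For any supplies $0\le b'\le b$, one can compute a flow $h$ for $b'$ with $\supp(h)\subseteq\supp(y)$ and congestion at most $60$, such that each vertex has at most two outgoing arcs in $\supp(h)\cup\supp(z)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $g$ be the restriction of $\alpha z$ to the arcs, with value $0$ outside $\supp(y)$. For $v\notin T$, let $\zeta_v$ be the value of $z$ on the idle edge of $v$, or $0$ if there is none. Then
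\[
g(\delta^+(v))=\alpha(1-\zeta_v),\qquad g(\delta^-(v))=\alpha(1-t_v-\zeta_v).
\]
Thus $g$ routes a supply of $\alpha t_v\le s_v=b_v$ from each $v\notin T$. Apply Lemma~\ref{lem:h} with $b'_v=b_v-\alpha t_v$ for $v\notin T$ and $b'_v=b_v$ for $v\in T$. The sum $f=g+h$ is a bifurcated flow for $b$ within $\supp(y)$, and its congestion is at most $60+\alpha$.

Let $v$ be tight. If $v\notin T$, then $\zeta_v=0$, so $\ell_f(v)\ge g(\delta^+(v))=\alpha$. If $v\in T$, then $b_v=s_v\ge\alpha t_v$, so $\ell_f(v)\ge b_v+\alpha(1-t_v)\ge\alpha$. Lemma~\ref{lem:mirror} gives $c\T f\le c\T x$. Undoing the scaling leaves congestion at most $(60+\alpha)/\alpha=361$.

The algorithm solves one linear program, applies the Beck--Fiala algorithm once, and makes a constant number of passes over $H$ and $G$. Each vertex or feeder multiplies the common denominator of the values by a number of polynomial size. Hence the running time is polynomial.
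\end{proof}

\subsection{Deferred Proofs for Bifurcated Rounding}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:mirror}]
The complementary points $y+\varepsilon(f-x)$ and $y+\varepsilon(x-f)$ have average cost $c\T y$. We show that the second is feasible for small $\varepsilon>0$. It satisfies flow conservation, because $x$ and $f$ route the same supplies. On an arc with $y_a=0$ we have $f_a=0$, so its value is $\varepsilon x_a\ge0$. The load of a tight vertex changes by $\varepsilon(\ell_x(v)-\ell_f(v))\le0$. All other inequalities are strict at $y$. By optimality of $y$, the second point costs at least $c\T y$, which means $c\T(x-f)\ge0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:forest}]
Suppose that $H$ has a cycle, which is even since $H$ is bipartite. Add and subtract a small $\varepsilon$ alternately along it, in each of the two possible ways. Both results are nonnegative and satisfy~\eqref{eq:deg}, so their restrictions to the arcs are flows. The load of $v\notin T$ is $1$ minus the weight of its idle edge (if any), and the loads of the sinks do not change. Hence both flows have congestion at most $1$. The idle edges form a matching, so the cycle contains an arc and the two flows differ. Their average is $y$, a contradiction.

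A root has a child by~\eqref{eq:deg}. If another out-node had no child, its parent edge would have weight $1$. By~\eqref{eq:deg}, its parent would have no other edge. But that parent is an in-node, so it is not a root and has a parent edge of its own.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:poor}]
For an out-node, let $\varphi(u^+)$ be the weight of its parent edge, and $0$ for a root. For a non-isolated in-node, let $\varphi(v^-)$ be $1$ minus the weight of its parent edge. Then $\varphi\ge0$, and~\eqref{eq:deg} becomes
\begin{equation}\label{eq:phi}
\varphi(v^-)=s_v+\sum_{u^+\text{ child of }v^-}\varphi(u^+),\qquad
1-\varphi(u^+)=\sum_{v^-\text{ child of }u^+}\bigl(1-\varphi(v^-)\bigr).
\end{equation}
Isolated in-nodes have $s_v=1$ and are rich. The second identity shows that $\varphi(u^+)\le\varphi(v^-)$ for every child $v^-$ of $u^+$. By induction from the leaves, $\varphi\le q<1/2$ on all poor nodes. So the parent edge of a poor in-node has weight greater than $1/2$, and by~\eqref{eq:deg} an out-node has at most one such edge.
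\end{proof}

The \emph{catchment} of a poor node is the smallest subtree that contains it, all children of each of its in-nodes, and the poor child of each of its out-nodes. It consists of poor nodes, and its mass is the $q$-value of its top. By~\eqref{eq:phi}, a poor out-node $u^+$ with poor child $v^-$ has $r(u)=\varphi(v^-)-\varphi(u^+)$. It follows by induction that the total leak in a catchment equals the value of $q-\varphi$ at its top. In particular,
\begin{equation}\label{eq:leak}
\text{the total leak in a catchment is at most its mass.}
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:feeders}]
We build $M_0$ from the roots downwards.
\begin{itemize}
\item An out-node that is not matched to its parent is matched to its poor child if it has one, and to an arbitrary child otherwise.
\item An in-node that is not matched to its parent is matched to a rich child if it has one, and stays uncovered otherwise.
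\end{itemize}
All out-nodes are covered, and only rich out-nodes are matched to their parents. Hence every poor out-node is matched to its poor child, and every poor in-node is covered. A hole is therefore rich and has only poor children, so its basin has mass at least $1/2$. The hole is the nearest rich ancestor of every other node in its basin. Thus the basins are disjoint.

Fix a hole $o$. If some in-node $v^-$ of its basin has $s_v\ge\alpha$, let both feeders consist of this node alone. Otherwise, take a lowest in-node $v^-$ whose subtree in the basin has mass at least $\alpha$. The subtree of each of its children has mass less than $\alpha$. Start with $v^-$ and add these subtrees one at a time until the mass is at least $\alpha$. The result is a feeder $F_o^1$ of mass less than $2\alpha$.

Now delete the nodes of $F_o^1$, except its top, from the basin. The remaining tree has mass greater than $1/2-2\alpha=\alpha$, and it still contains the poor child of each of its out-nodes. The same procedure applied to this tree gives a feeder $F_o^2$ of mass less than $2\alpha$. The two feeders share no out-node.

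Consider the catchments, in the undeleted basin, of the out-nodes that were added as children of the two tops. They contain all out-nodes of both feeders, and all their nodes lie in $F_o^1\cup F_o^2$. Any two catchments are nested or disjoint. Applying~\eqref{eq:leak} to the maximal ones bounds the total leak by $4\alpha=2/3$.
\end{proof}

We use the Beck--Fiala theorem~\cite{BF} in the following form. If every column of a real matrix $N$ has $\ell_1$-norm at most $\tau$, then one can find signs $\varepsilon$ with $\|N\varepsilon\|_\infty\le2\tau$ in polynomial time.

\begin{proof}[Proof of Lemma~\ref{lem:choice}]
Let $U$ be the set of unsheltered vertices $u\notin T$ such that $u^+$ has only one child or is poor. It does not depend on the choice of feeders, and it contains all passing vertices. Define $\sigma(u)$ for all $u\in U$ as the vertex of the only child or of the poor child. The map $\sigma$ is injective, because an in-node has only one parent, and it follows arcs of the acyclic graph $G$. So it partitions $U$ into paths.

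Cut each path into consecutive \emph{blocks}, closing a block as soon as its leak exceeds $4/3$. Call the closed blocks \emph{complete}. Only the last block of a path can be incomplete. Every block has leak at most $4/3+1/2<2$.

For a block $B$ and a feeder $F$, let $r(B\cap F)$ be the total leak of the vertices $u\in B$ with $u^+\in F$. Form the matrix with entries
\[
N_{B,o}=r(B\cap F_o^1)-r(B\cap F_o^2).
\]
By Lemma~\ref{lem:feeders}, its columns have $\ell_1$-norm at most $2/3$. Take signs with $\|N\varepsilon\|_\infty\le4/3$. Choose $F_o^1$ if $\varepsilon_o=1$ and $F_o^2$ otherwise.

No out-node lies in two feeders. Hence the reserved vertices of a complete block $B$ have total leak
\[
\frac12\sum_o\bigl(r(B\cap F_o^1)+r(B\cap F_o^2)\bigr)+\frac12(N\varepsilon)_B
\;\le\;\frac{r(B)}2+\frac23\;<\;r(B).
\]
So $B$ contains an unreserved vertex of positive leak. Its out-node has at least two children, and therefore it is not passing. A run thus contains no complete block. It meets at most two blocks, and its leak is at most $4$.
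\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:g}]
Let $o$ be a hole and $F$ its chosen feeder. The path from $o$ down to the top of $F$ alternates between edges outside and inside $M_0$. If it is nonempty, it ends with an edge of $M_0$. Exchange the two kinds of edges on this path. These paths lie in disjoint basins, so we obtain a matching $M$ that covers all out-nodes. The uncovered in-nodes are now the tops of the chosen feeders and the isolated in-nodes. Out-nodes of chosen feeders are still matched to their poor children.

For an in-node $v^-$ of a chosen feeder $F$, let $t_v$ be $s_v$ divided by the mass of $F$. These numbers sum to $1$ over $F$, and $\alpha t_v\le s_v$. Put $t_v=1=s_v$ for isolated in-nodes and $t_v=0$ for all remaining ones.

For an out-node $u^+$ of $F$, let $\tau_u\in[0,1]$ be the sum of $t_v$ over its descendants in $F$. Put $z=\tau_u$ on its parent edge, $z=1-\tau_u$ on its $M$-edge, and $z=0$ on its other edges. At unreserved out-nodes, put $z=1$ on the $M$-edge and $z=0$ elsewhere. Then $z(\delta(u^+))=1$ for all out-nodes.

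Let $v^-$ be an in-node of $F$, and let $S$ be the sum of $\tau$ over its children in $F$. If $v^-$ is the top of $F$, then $z(\delta(v^-))=S=1-t_v$. Otherwise its parent $u^+$ has $\tau_u=t_v+S$, and $z(\delta(v^-))=1-\tau_u+S=1-t_v$. Every other in-node is either isolated or has $z=1$ on its $M$-edge and $z=0$ elsewhere.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:h}]
The arcs in $M$ form vertex-disjoint directed paths, which we call \emph{lanes}. We construct $h$ in topological order. On each arc $a$ we divide it into three parts:
\begin{itemize}
\item a \emph{regular} part of at most $y_a$,
\item \emph{lane surplus}, which occurs only on arcs of $M$, and
\item \emph{falling surplus}, which occurs only on falling arcs.
\end{itemize}
The load of a vertex $v$ is then $n+\lambda+\mu$. Here $n\le\ell_y(v)\le1$ consists of $b'_v$ and the regular inflow, $\lambda$ is the lane surplus, and $\mu$ is the falling surplus. Each kind of surplus arrives on at most one arc. If $v\notin T$ and $\lambda>0$, then $v^-$ is matched by an arc. The idle edge of $v$ is then not in $M$, so the $M$-edge of $v^+$ is an arc.

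\smallskip\noindent\emph{The forwarding rules.}
Let $v\notin T$, and let $p$ be its outgoing rising arc. If there is none, read $y_p=0$. There are four cases.
\begin{enumerate}
\item \emph{$v$ is sheltered.} Then $\mu=0$. If $v$ has outgoing falling arcs, pick one of them, $a$, taking the $M$-edge if it is among them. Send $\min\{n,y_p\}$ on $p$ as regular flow and the rest of $n$ on $a$ as falling surplus. If $a$ does not exist, then $n\le\ell_y(v)=y_p$ and nothing is left. Send $\lambda$ on the $M$-edge as lane surplus.

\item \emph{$v$ is passing.} Let $a$ be the arc to $\sigma(v)$. Send as much of $n$ as possible on $p$ and $a$ as regular flow. At most $\ell_y(v)-y_p-y_a=r(v)$ is left. Send this remainder and $\mu$ on $a$ as falling surplus. Send $\lambda$ on the $M$-edge as lane surplus. If this edge is an arc, it is $p$ or $a$.
\end{enumerate}
In the two remaining cases, $v$ is unreserved and has at least two outgoing falling arcs.
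\begin{enumerate}\setcounter{enumi}{2}
\item \emph{The $M$-edge of $v^+$ is not a rising arc.} We call $v$ a \emph{fork}. Pick two falling arcs, including the $M$-edge if it is an arc. Send half of the load on each as falling surplus.

\item \emph{The $M$-edge of $v^+$ is $p$.} We call $v$ a \emph{switch}. It \emph{selects} one falling arc, as specified below. Send $\min\{n+\lambda+\mu,\,45\}$ on this arc as falling surplus and the rest on $p$ as lane surplus.
\end{enumerate}
Each rule names at most two arcs. By Lemma~\ref{lem:g}, they include all outgoing arcs of $v$ in $\supp(z)$.

\smallskip\noindent\emph{Selecting the arcs of the switches.}
For a vertex $v$, take the longest run $u_1,\dots,u_k$ with $\sigma(u_k)=v$. If there is none, put $u_1=v$. The \emph{inlet} of $v$ is the falling arc that enters $u_1$, if it exists. Since the run is longest, the inlet carries no falling surplus if its tail is passing. By rule~2 and Lemma~\ref{lem:choice}, the falling surplus that arrives at $v$ satisfies
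\begin{equation}\label{eq:inlet}
\mu\le 4+(\text{falling surplus on the inlet of }v).
\end{equation}
Different switches have different inlets: starting from the head of the inlet and following $\sigma$, the switch is the first vertex that is not passing. Call a switch \emph{relieved} if it has no inlet or its inlet is not selected by a switch.

On each lane, pair the first switch with the second, the third with the fourth, and so on. For each switch fix two of its outgoing falling arcs as candidates. Define a multigraph on the candidates. Join two of them if they belong to the same switch, and also if they are the inlets of two paired switches.

This multigraph is the union of two matchings. Its components are paths and even cycles, so it splits into two complementary independent sets. Select the candidates in one of them. Then each switch selects exactly one arc, and each pair contains a relieved switch. Any three consecutive switches on a lane include a pair, so at most two consecutive switches are unrelieved.

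\smallskip\noindent\emph{The load bound.}
We show by induction in topological order that, for every arc,
\begin{enumerate}
\item[(i)] its falling surplus is at most $45$ if its tail is a switch, and at most $30$ if its tail is a fork or sheltered;
\item[(ii)] its lane surplus is at most $5k$, where $k\le2$ counts the switches on its lane that lie before the arc and after the last relieved switch before it.
\end{enumerate}
Suppose this holds for the arcs leaving all vertices before $v$. Then $\lambda\le10$, and~\eqref{eq:inlet} gives $\mu\le49$. So the load of $v$ is at most $1+10+49=60$. This also covers the sinks.

A sheltered vertex emits falling surplus at most $1$, a fork at most $60/2=30$ per arc, and a switch at most $45$. This proves~(i).

Sheltered and passing vertices forward their lane surplus unchanged, and forks emit none. An unrelieved switch emits lane surplus at most $1+\lambda+49-45=\lambda+5$. At a relieved switch, (i) and~\eqref{eq:inlet} give $\mu\le34$. Its load is at most $1+10+34=45$, so it emits no lane surplus. This proves~(ii).
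\end{proof}

\section{Application to Higher Degrees and Unsplittable Routing}

\subsection{Three or More Arcs}

With three arcs, a vertex can serve its rising arc and still divide its surplus between two falling arcs. Feeders and lanes are then unnecessary.

\begin{proof}[Proof of Theorem~\ref{thm:d}]
Use the setting of Lemmas~\ref{lem:mirror} and~\ref{lem:forest} with $\alpha=1-1/d$, and let $\gamma=1/(d-2)$. We construct $f$ in topological order so that
\begin{align}
\min\{y_a,\alpha\}&\le f_a\le y_a &&\text{for rising arcs }a,\label{eq:rise}\\
y_a-1/d&\le f_a\le y_a+\gamma &&\text{for falling arcs }a.\label{eq:fall}
\end{align}

Suppose these bounds hold on the arcs entering $v$, at most one of which is falling. If some incoming rising arc has $y_a>\alpha$, then $\ell_f(v)\ge\alpha\ge\ell_y(v)-1/d$. Otherwise $f=y$ on all incoming rising arcs. In both cases,
\begin{equation}\label{eq:load}
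\ell_y(v)-1/d\le\ell_f(v)\le\ell_y(v)+\gamma.
\end{equation}
If $v$ is sheltered, no falling arc enters it, and the same two cases give $\min\{\ell_y(v),\alpha\}\le\ell_f(v)\le\ell_y(v)$.

Now let $v\notin T$. If $v$ has an outgoing rising arc $p$, then $v$ is tight or sheltered, so $\ell_f(v)\ge\min\{\ell_y(v),\alpha\}$. Put $f_p=\min\{y_p,\ell_f(v)\}$, which satisfies~\eqref{eq:rise}. If there is no such arc, read $y_p=f_p=0$.

It remains to forward $R=\ell_f(v)-f_p$. Let $Y=\ell_y(v)-y_p$ be the total $y$-value of the outgoing falling arcs. By~\eqref{eq:load}, we have $Y-1/d\le R\le Y+\gamma$. If there are no such arcs, then $v$ is sheltered and $R=0$.

Otherwise let $K$ consist of the $d-1$ outgoing falling arcs of largest $y$-value, or of all of them if there are fewer. The arcs outside $K$ have $y_a\le1/d$, so setting $f_a=0$ on them satisfies~\eqref{eq:fall}. On $K$ we distinguish two cases.
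\begin{itemize}
\item If $R\le y(K)$, put $f_a=y_aR/y(K)$. Each arc loses at most $y(K)-R\le1/d$.
\item If $R>y(K)$, put $f_a=y_a+(R-y(K))/|K|$. If $K$ contains all outgoing falling arcs, each gains at most $R-Y\le\gamma$. If not, each gains at most $(1+\gamma)/(d-1)=\gamma$.
\end{itemize}

The resulting flow is $d$-furcated and lies within $\supp(y)$. By~\eqref{eq:load}, tight vertices have load at least $\alpha$, so Lemma~\ref{lem:mirror} gives $c\T f\le c\T x$. Undoing the scaling leaves congestion at most $(1+\gamma)/\alpha=d/(d-2)$.
\end{proof}

\subsection{Convex Decompositions and Unsplittable Demands}

Let $C_2=361$ and $C_d=d/(d-2)$ for $d\ge3$. Since our theorems allow costs of either sign in acyclic graphs, they have a geometric form.

\begin{corollary}
Let $d\ge2$. In an acyclic digraph, every flow of congestion at most $1$ is a convex combination of $d$-furcated flows of congestion at most $C_d$.
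\end{corollary}

\begin{proof}
These $d$-furcated flows form a finite union of polytopes. If $x$ were outside its convex hull, some $c$ would satisfy $c\T f>c\T x$ for all of them. This contradicts Theorem~\ref{thm:two} or~\ref{thm:d}.
\end{proof}

Finally, suppose that each supply $b_v$ is a sum of individual demands, each of which must follow a single path. Let $D$ be the largest demand. Skutella~\cite{Skutella} proved the following for single-sink flows with nonnegative costs. Any flow $f$ can be turned in polynomial time into an unsplittable flow of no larger cost that carries at most $2f_a+D$ on each arc $a$.

\begin{corollary}
Let $d\ge2$, let $c\ge0$, and let $x$ be a flow of congestion at most $1$. In polynomial time one can compute a flow that is both unsplittable and $d$-furcated, has congestion at most $2C_d+1$, and costs at most $c\T x$.
\end{corollary}

\begin{proof}
Compute $f$ by Theorem~\ref{thm:two} or~\ref{thm:d} and delete all arcs outside its support. Replace each vertex by an arc of cost zero that carries its load, and identify the heads of the arcs that replace the sinks. Apply Skutella's theorem to this network. No new arcs are used, and $D\le1$.
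\end{proof}

\section{Conclusion}

For every $d\ge2$, a degree bound of $d$ can be imposed at no additional cost and with a constant factor in congestion. We have not determined the best factors. For $d=2$ the answer lies between $2$ and $361$. For $d\ge3$ it lies between $d/(d-1)$ and $d/(d-2)$. We do not know whether preserving costs forces any loss beyond Proposition~\ref{prop:dsvw}.

It also remains open whether the logarithmic bound for confluent flows~\cite{CKLRSV} has a cost preserving version. Lemma~\ref{lem:mirror} applies to that case unchanged. Our construction, however, needs the second arc both to collect small supplies and to remove surplus from a lane.

\end{document}
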